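\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.14in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Virtual embeddings of surface amalgams]{Surface amalgams that virtually embed in each other}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a one-ended, non-Fuchsian hyperbolic group whose JSJ decomposition has no rigid vertex is never commensurably coHopfian, as conjectured by Stark--Woodhouse. More generally, we show that a single integer determines when one such group virtually embeds in another. The same integer governs coarse embeddings, quasi-isometric embeddings, and embeddings of boundaries. We also prove that an arbitrary hyperbolic group is virtually a quasiconvex subgroup of such a group $\Gamma$ if and only if its boundary embeds in $\partial\Gamma$.
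\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{commensurably coHopfian} if none of its finite-index subgroups is isomorphic to a subgroup of infinite index. Sela \cite{Sel97} proved that a torsion-free one-ended hyperbolic group is not isomorphic to a proper subgroup of itself, and Whyte asked whether one-ended hyperbolic groups are commensurably coHopfian. Stark--Woodhouse \cite{SW21} answered this question negatively. Their counterexamples are the fundamental groups of \emph{simple surface amalgams}, in which three or more surfaces with connected boundary are glued along a single circle.

In this paper we study the natural class containing these examples. Let $\cG$ be the collection of one-ended hyperbolic groups that are not Fuchsian and whose Bowditch JSJ decomposition has only two-ended and maximal hanging Fuchsian vertex groups. Torsion is allowed. The class $\cG$ includes the geometric amalgams of free groups of Lafont \cite{Laf07} and the right-angled Coxeter groups studied by Crisp--Paoluzzi \cite{CP08} and Dani--Stark--Thomas \cite{DST18}.

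Stark--Woodhouse made a conjecture with two independent assertions \cite[Section~1]{SW21}. The first is that a one-ended, non-Fuchsian hyperbolic group with no hanging Fuchsian vertex group is commensurably coHopfian; we do not address it here. The second is that no group in $\cG$ is commensurably coHopfian. They established the second assertion for simple surface amalgams and listed the general case as an open problem. We prove it in full.

\begin{thm}\label{thm:cohopf}
No group in $\cG$ is commensurably coHopfian.
\end{thm}

Theorem~\ref{thm:cohopf} is a special case of a classification of embeddings within $\cG$. Define the \emph{valence} $\val(\Gamma)$ of a group $\Gamma\in\cG$ to be the largest degree of a two-ended vertex of its JSJ tree. For example, a simple surface amalgam with $k$ surfaces has valence $k$.

\begin{thm}\label{thm:classification}
Let $\Gamma,\Gamma'\in\cG$. The following are equivalent:
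\begin{enumerate}
\item $\val(\Gamma)\le\val(\Gamma')$;
\item a finite-index subgroup of $\Gamma$ is isomorphic to a quasiconvex subgroup of infinite index in $\Gamma'$;
\item a finite-index subgroup of $\Gamma$ is isomorphic to a subgroup of $\Gamma'$;
\item $\Gamma$ coarsely embeds in $\Gamma'$;
\item $\Gamma$ quasi-isometrically embeds in $\Gamma'$;
\item $\partial\Gamma$ is homeomorphic to a subspace of $\partial\Gamma'$.
\end{enumerate}
\end{thm}

Thus, of any two groups in $\cG$, one virtually embeds in the other, and two groups of equal valence virtually embed in each other. The known classifications within $\cG$ are much finer. The entire JSJ tree is a quasi-isometry invariant \cite{Bow98}, so the groups of valence four already fall into infinitely many quasi-isometry classes; see Malone \cite{Mal10} and Dani--Thomas \cite{DT17} for the quasi-isometry classification. A single quasi-isometry class can contain infinitely many commensurability classes, which are distinguished by ratios of Euler characteristics \cite{CP08,DST18}. Apart from the valence, none of this information obstructs a virtual embedding.

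Our last result allows the source to be any finitely generated group.

\begin{thm}\label{thm:rigidity}
Let $\Gamma'\in\cG$, and let $G$ be a finitely generated group. The following are equivalent:
\begin{enumerate}
\item a finite-index subgroup of $G$ is isomorphic to a quasiconvex subgroup of $\Gamma'$;
\item $G$ quasi-isometrically embeds in $\Gamma'$;
\item $G$ is hyperbolic and $\partial G$ is homeomorphic to a subspace of $\partial\Gamma'$.
\end{enumerate}
\end{thm}

\subsection{Methods of proof}

\subsubsection{Virtual embeddings}
Each group in $\cG$ is virtually the fundamental group of a complex made of surfaces glued along circles. Given two such complexes $X$ and $X'$, we construct a locally injective map from a finite cover of $X$ to $X'$. Covers of such complexes are assembled one surface at a time with a lemma of Neumann \cite{Neu01}, as in Hruska--Stark--Tran \cite{HST20} and Stark--Woodhouse \cite{SW21}. We also take from Stark--Woodhouse the idea of letting one surface of the source run across several surfaces of the target.

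Their construction arranges the surfaces of a simple amalgam in a cycle and lets each one run into its neighbor. This depends on all of the surfaces being attached to the same circles. We instead spread every surface of the source \emph{evenly over the whole target}. We take covers of one common degree of all the surfaces in $X'$, each with both orientations, and glue most of their boundary components in pairs. Gluing by matching degrees is familiar from constructions of surface subgroups such as that of Calegari \cite{Cal08}. Since at least three surfaces meet along each circle, the matching equations can be solved with any prescribed boundary left over. The Euler characteristic of the result depends only on the common degree, so the boundary and the Euler characteristic can be chosen independently.

\subsubsection{Obstructions}
Any two points of $\partial\Gamma'$ can be separated by at most $\val(\Gamma')$ other points, whereas some two points of $\partial\Gamma$ are joined by $\val(\Gamma)$ arcs with disjoint interiors. To apply this to coarse embeddings, we show that every coarse embedding between groups in $\cG$ is a quasi-isometric embedding. The proof is a degree argument of a kind common in coarse topology (compare \cite{KK05}). As in Gersten's subgroup theorem \cite{Ger96}, the point is that in a $2$--dimensional complex a $2$--cycle is determined by its homology class.

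\subsection{Outline of the paper}
Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:model} describes model spaces for the groups in $\cG$. The virtual embeddings are constructed in Section~\ref{sec:embed}, and the obstructions are established in Section~\ref{sec:obstruct}. The three theorems above are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\begin{defn}
A map $f$ between metric spaces is a \emph{coarse embedding} if there are nondecreasing functions $\rho_-,\rho_+\colon[0,\infty)\to[0,\infty)$, both tending to infinity, such that
\[
\rho_-\bigl(d(x,y)\bigr)\le d\bigl(f(x),f(y)\bigr)\le\rho_+\bigl(d(x,y)\bigr)
\]
for all $x$ and $y$.
\end{defn}

An injective homomorphism between finitely generated groups is a coarse embedding. A finitely generated group that quasi-isometrically embeds in a hyperbolic group is itself hyperbolic, and the embedding induces a topological embedding of boundaries \cite[Chapter~III.H]{BH99}. If a hyperbolic group splits as a finite graph of groups with virtually cyclic edge groups, then the vertex groups are quasiconvex \cite[Section~1]{Bow98}. Finite groups count as virtually cyclic.

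We call a group \emph{Fuchsian} if it acts properly and cocompactly by isometries on $\Hyp^2$. Such a group is virtually a closed orientable surface group. A subset $S$ of a space $M$ \emph{separates} two points of $M\setminus S$ if $M\setminus S$ is the union of two disjoint relatively closed sets, each containing one of the points.

\begin{thm}[Bowditch {\cite[Theorem~0.1 and Section~5]{Bow98}}, Swarup \cite{Swa96}]\label{thm:JSJ}
Let $\Gamma$ be a one-ended hyperbolic group that is not Fuchsian. Then $\Gamma$ acts cocompactly and without inversions on a canonical tree, the JSJ tree, with two-ended edge stabilizers. Each vertex $v$ has one of the following types, and adjacent vertices have different types.
\begin{enumerate}
\item \emph{Two-ended.} The stabilizer $\Gamma_v$ is two-ended and $v$ has finite degree. The degree is at least three if all neighbors of $v$ have type \textup{(2)}.
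\item \emph{Maximal hanging Fuchsian.} The group $\Gamma_v$ is non-elementary and acts properly and cocompactly by isometries on a convex subset of $\Hyp^2$ bounded by a nonempty family of geodesic lines. The edges at $v$ correspond equivariantly and bijectively to these lines.
\item \emph{Rigid.} The group $\Gamma_v$ is non-elementary and quasiconvex, and no two points of its limit set are separated in $\partial\Gamma$ by a set of at most two points.
\end{enumerate}
\end{thm}

Thus $\Gamma\in\cG$ exactly when there are no rigid vertices, and in that case $\val(\Gamma)\ge3$.

\begin{thm}[Wise {\cite[Theorem~13.3]{Wis21}}, Haglund--Wise \cite{HW08}]\label{thm:special}
Suppose a hyperbolic group $G$ splits as a finite graph of groups with virtually cyclic edge groups and virtually compact special vertex groups. Then $G$ is virtually compact special. In particular, $G$ is virtually torsion-free and its quasiconvex subgroups are separable.
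\end{thm}

Finitely generated virtually free groups and Fuchsian groups are virtually compact special. In particular, Theorem~\ref{thm:special} applies to every group in $\cG$.

\begin{lem}[Neumann {\cite[Lemma~3.2]{Neu01}}]\label{lem:neumann}
Let $S$ be a compact, connected, orientable surface of positive genus, and let $d\ge1$. For each boundary component of $S$, choose a list of positive integers with sum $d$. There is a connected degree--$d$ cover of $S$ whose boundary components have the chosen degrees if and only if the total number of chosen integers is congruent to $d\chi(S)$ modulo $2$.
\end{lem}

\section{Model spaces}\label{sec:model}

\begin{defn}\label{def:amalgam}
A \emph{surface amalgam} is a connected space $X$ built from a finite nonempty set of circles, called \emph{branch curves}, and a finite set of compact, connected, orientable surfaces of positive genus with nonempty boundary, called \emph{pieces}. Each boundary component of each piece is attached to a branch curve by a homeomorphism. The boundary components attached to a branch curve $c$ are the \emph{sides} of $c$, and we require each branch curve to have at least three sides. The largest number of sides of a branch curve is denoted $\val(X)$.
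\end{defn}

The Euler characteristic $\chi(X)$ is the sum of the Euler characteristics of the pieces, so it is negative. A connected finite cover of $X$ is a surface amalgam with the same valence.

\begin{lem}\label{lem:model}
Each $\Gamma\in\cG$ has a finite-index subgroup isomorphic to $\pi_1(X)$, where $X$ is a surface amalgam with $\val(X)=\val(\Gamma)$.
\end{lem}

\begin{proof}
Let $T$ be the JSJ tree. For one vertex $v$ in each orbit, choose a finite-index subgroup $K_v\le\Gamma_v$ as follows. If $v$ is two-ended, let $K_v$ be infinite cyclic and fix each of the finitely many edges at $v$. If $v$ is hanging Fuchsian, then $\Gamma_v$ is virtually free. Let $K_v$ be a torsion-free subgroup for which the quotient of the convex set in Theorem~\ref{thm:JSJ} is an orientable surface of positive genus.

Each $K_v$ is quasiconvex, hence separable by Theorem~\ref{thm:special}. So some finite-index subgroup of $\Gamma$ meets $\Gamma_v$ exactly in $K_v$. Let $\Gamma_0$ be the normal core of the intersection of these finitely many subgroups.

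Consider the quotient graph of groups for the action of $\Gamma_0$ on $T$. At a two-ended vertex, the vertex group is infinite cyclic and is equal to each incident edge group. The degree of such a vertex is therefore the same as the degree of its lifts in $T$, which is at least three. Every other vertex group is the fundamental group of an orientable surface of positive genus, and its incident edges and edge groups correspond to the boundary components. The associated graph of spaces is the required surface amalgam.
\end{proof}

\begin{cons}[Geometry of a surface amalgam]\label{cons:metric}
Let $X$ be a surface amalgam. Give each piece a hyperbolic metric in which all boundary components are geodesics of length one. After an isotopy, the attaching maps are isometries. The universal cover $\tX$ is then a proper $\operatorname{CAT}(-1)$ space \cite[Chapter~II.11]{BH99}, and $\partial\tX$ is the boundary of $\pi_1(X)$.

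The lifts of the branch curves are \emph{branch lines}, and the lifts of the pieces are \emph{chambers}. The incidence graph of chambers and branch lines is a tree, and every connected union of chambers is convex.

Fix a branch line $\ell$ and a chamber $Q$ containing it. Across each boundary line of $Q$ other than $\ell$, add one further chamber, and repeat this at all new boundary lines. The union is a convex copy of a hyperbolic half-plane bounded by $\ell$. Two such half-planes that start from different chambers at $\ell$ form a convex copy of $\Hyp^2$, which we call a \emph{plane}. Every path without backtracking in the incidence tree can be completed to a plane, so any two points of $\tX$ lie in a common plane.
\end{cons}

\begin{lem}\label{lem:immersion}
Let $X$ be a surface amalgam. Let $Y$ be a space as in Definition~\ref{def:amalgam}, except that its branch curves are allowed to have only two sides. Suppose $f\colon Y\to X$ is given on each branch curve by a covering of a branch curve of $X$, and on each piece by a covering of a piece of $X$. Assume that distinct sides of each branch curve of $Y$ are sent to distinct sides of its image.

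Then $f_*$ is injective and has quasiconvex image. If some branch curve of $Y$ has fewer sides than its image, then the image of $f_*$ has infinite index.
\end{lem}

\begin{proof}
Pull back the metric of Construction~\ref{cons:metric} to $Y$. A small ball about a point of a branch curve of $Y$ is a union of hyperbolic half-disks along a common diameter. By hypothesis, $f$ maps it isometrically onto the union of some of the half-disks about the image point. So $f$ is locally an isometric embedding. By \cite[Proposition~II.4.14]{BH99}, the map $f_*$ is injective and $f$ lifts to an isometric embedding $\widetilde Y\to\tX$. Since $Y$ is compact, the image of $f_*$ is quasiconvex.

Identify $\widetilde Y$ with its image, a connected union of chambers. Under the last hypothesis, some branch line $\ell\subset\widetilde Y$ lies in a chamber $Q$ that is not contained in $\widetilde Y$. Every path from $Q$ to $\widetilde Y$ meets $\ell$, so $Q$ has points arbitrarily far from $\widetilde Y$. Hence $f_*\pi_1(Y)$ does not act cocompactly on $\tX$.
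\end{proof}

\section{Virtual embeddings}\label{sec:embed}

\subsection{Immersed surfaces with prescribed boundary}

Throughout this subsection, $X'$ is a surface amalgam whose branch curves have been oriented. Fix a branch curve $c$ with sides $s_1,\dots,s_k$, and set
\[
N=(k-1)(k-2)>0.
\]
Let $E$ be a positive integer that is divisible by $r-1$ whenever $X'$ has a branch curve with $r$ sides.

\begin{defn}
An \emph{immersed surface} in $X'$ is a compact oriented surface $\Sigma'$ with a map to $X'$ of the following form. The surface $\Sigma'$ is obtained from finite covers of pieces of $X'$ by gluing some of their boundary components in pairs, compatibly with the maps to $X'$. Two boundary components that are glued must lie over \emph{different} sides of the same branch curve. The glued curves are the \emph{seams} of $\Sigma'$.

Each component of $\partial\Sigma'$ lies over a side of a branch curve. With its boundary orientation, it maps to that branch curve with a nonzero \emph{signed degree}.
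\end{defn}

In the next lemma, the Euler characteristic does not depend on the integers $n_i$. This is the key to the construction.

\begin{lem}\label{lem:spread}
Let $n_1,\dots,n_k$ be nonnegative integers. For every sufficiently large multiple $D$ of $E$, there is a connected immersed surface $\Sigma'$ in $X'$ with at least one seam such that
\begin{enumerate}
\item $\chi(\Sigma')=4D\,\chi(X')$; and,
\item over each side $s_i$ of $c$, the surface $\Sigma'$ has $2n_i$ boundary components of signed degree $N$ and $2n_i$ of signed degree $-N$, and $\Sigma'$ has no other boundary components.
\end{enumerate}
\end{lem}

\begin{proof}
We first choose the degrees of the seams. For each pair of distinct sides $s,t$ of the same branch curve, define an integer $a(s,t)=a(t,s)$ as follows. If the branch curve is not $c$ and has $r$ sides, let $a(s,t)=D/(r-1)$. At $c$, put $n=n_1+\dots+n_k$, and let
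\[
a(s_i,s_j)=\frac{D}{k-1}-(k-1)(n_i+n_j)+n .
\]
All of these integers are positive when $D$ is large. Since $\sum_{j\ne i}(n_i+n_j)=(k-2)n_i+n$, we have
\[
\sum_{j\ne i}a(s_i,s_j)=D-(k-1)\bigl((k-2)n_i+n\bigr)+(k-1)n=D-Nn_i .
\]
Write $n(s_i)=n_i$, and write $n(s)=0$ if $s$ is not a side of $c$. Then every side $s$ in $X'$ satisfies
\begin{equation}\label{eq:sum}
Nn(s)+\sum_{t}a(s,t)=D,
\end{equation}
where $t$ ranges over the other sides of the same branch curve.

Next we choose the covers. For each piece $S$ of $X'$, take a connected cover $\widehat S\to S$ of degree $2D$ that has the following boundary components over each boundary component $s$ of $S$:
\begin{itemize}
\item two components of degree $a(s,t)$, both \emph{labeled} $t$, for each other side $t$ of the same branch curve;
\item $2n(s)$ \emph{unlabeled} components of degree $N$.
\end{itemize}
By \eqref{eq:sum}, the degrees over $s$ add up to $2D$. The total number of components and the integer $2D\chi(S)$ are both even, so $\widehat S$ exists by Lemma~\ref{lem:neumann}.

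Take two copies of each $\widehat S$, one with each orientation. For a boundary component $s$ of $S$, the components over $s$ have positive signed degree in one copy and negative signed degree in the other. Denote these two families of curves by $s^+$ and $s^-$. For each \emph{ordered} pair $(s,t)$ of distinct sides of a branch curve, glue the two curves in $s^+$ labeled $t$ to the two curves in $t^-$ labeled $s$. All four curves cover the branch curve with degree $a(s,t)$, so the gluing maps can be chosen to commute with the maps to $X'$. Every labeled curve is used exactly once, and every gluing reverses boundary orientations. The result is an immersed surface $\Sigma'$ with at least one seam.

The boundary of $\Sigma'$ consists of the unlabeled curves, which gives (2). Each piece of $X'$ contributes two covers of degree $2D$, which gives (1).

It remains to show that $\Sigma'$ is connected. At a branch curve with $r$ sides, consider the graph with vertices $s^\pm$ and with an edge from $s^+$ to $t^-$ whenever $s\ne t$. This graph is connected because $r\ge3$. Therefore both copies of $\widehat S$, for all pieces $S$ meeting that branch curve, lie in one component of $\Sigma'$. Since $X'$ is connected, so is $\Sigma'$.
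\end{proof}

\subsection{Construction of the embedding}

\begin{prop}\label{prop:embed}
Let $X$ and $X'$ be surface amalgams with $\val(X)\le\val(X')$. Then $X$ has a connected finite cover $\widehat X$ such that $\pi_1(\widehat X)$ is isomorphic to a quasiconvex subgroup of infinite index in $\pi_1(X')$.
\end{prop}

\begin{proof}
Let $c$ be a branch curve of $X'$ with $k=\val(X')$ sides, and keep the notation of the previous subsection. For each branch curve $b$ of $X$, choose an injection from the sides of $b$ to the sides of $c$. Every boundary component $\beta$ of a piece of $X$ is a side of exactly one branch curve, so it is assigned a side $s(\beta)$ of $c$.

Orient the pieces and the branch curves of $X$. Let $\epsilon(\beta)=\pm1$ be the degree of the attaching map of $\beta$, where $\beta$ has the boundary orientation. Put $\tau_1=\tau_2=1$ and $\tau_3=\tau_4=-1$.

We construct a space $Y$ that maps to $X'$, then a finite cover $\widehat X$ of $X$, and then show that the two spaces are homeomorphic.

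\begin{center}
{\it The space $Y$.}
\end{center}

Let $L$ be a large multiple of $E$. For each piece $\Sigma$ of $X$, apply Lemma~\ref{lem:spread} with
\[
D=L\,|\chi(\Sigma)|\qquad\text{and}\qquad n_i=\#\{\,\beta\subset\partial\Sigma \mid s(\beta)=s_i\,\}.
\]
There are finitely many pieces, so one value of $L$ works for all of them. We obtain connected immersed surfaces $\Sigma'$ with
\begin{equation}\label{eq:euler}
\chi(\Sigma')=M\chi(\Sigma),\qquad\text{where } M=4L\,|\chi(X')|.
\end{equation}
The integer $M$ does not depend on $\Sigma$.

By Lemma~\ref{lem:spread}(2), we can name the boundary components of $\Sigma'$ as $\beta'_j$, for $\beta\subset\partial\Sigma$ and $1\le j\le4$, in such a way that $\beta'_j$ lies over the side $s(\beta)$ and has signed degree $\epsilon(\beta)\tau_jN$.

For each branch curve $b$ of $X$, take four oriented circles $b'_1,\dots,b'_4$, and map $b'_j$ to $c$ by a covering of signed degree $\tau_jN$. For each side $\beta$ of $b$, attach $\beta'_j$ to $b'_j$ by a homeomorphism that commutes with the maps to $c$. This homeomorphism has degree $\epsilon(\beta)$. Let $Y$ be the resulting space, and let $f\colon Y\to X'$ be the resulting map.

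\begin{center}
{\it The cover $\widehat X$.}
\end{center}

For each piece $\Sigma$ of $X$, choose a connected cover $\widehat\Sigma\to\Sigma$ of degree $M$ in which each boundary component $\beta$ has four preimages $\widehat\beta_1,\dots,\widehat\beta_4$, each of degree $M/4$. Both $M$ and the number of boundary components are even, so Lemma~\ref{lem:neumann} provides this cover.

For each branch curve $b$, take four circles $\widehat b_1,\dots,\widehat b_4$, each covering $b$ with degree $M/4$. For each side $\beta$ of $b$, attach $\widehat\beta_j$ to $\widehat b_j$ by a lift of the attaching map of $\beta$. This produces a degree--$M$ cover $\widehat X\to X$. It is connected because the preimage of each piece is connected. With the lifted orientations, the attaching map of $\widehat\beta_j$ has degree $\epsilon(\beta)$.

\begin{center}
{\it The homeomorphism.}
\end{center}

The surfaces $\widehat\Sigma$ and $\Sigma'$ are connected and oriented, and they have the same number of boundary components. By \eqref{eq:euler}, they have the same Euler characteristic. So there is an orientation-preserving homeomorphism $\widehat\Sigma\to\Sigma'$ that sends each $\widehat\beta_j$ to $\beta'_j$. Choose also orientation-preserving homeomorphisms $\widehat b_j\to b'_j$.

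There are now two homeomorphisms $\widehat\beta_j\to b'_j$, one through $\widehat b_j$ and one through $\beta'_j$. Both have degree $\epsilon(\beta)$, so they are isotopic. After we adjust the maps $\widehat\Sigma\to\Sigma'$ in collars of the boundary, all of these maps fit together into a homeomorphism $\widehat X\to Y$. In particular, $Y$ is connected.

Finally, regard both the circles $b'_j$ and the seams as branch curves of $Y$. The sides of $b'_j$ go to distinct sides of $c$, because $\beta\mapsto s(\beta)$ is injective on the sides of $b$. The two sides of a seam go to distinct sides by definition. A seam has two sides, while its image has at least three. By Lemma~\ref{lem:immersion}, the map $f_*$ embeds $\pi_1(Y)\cong\pi_1(\widehat X)$ as a quasiconvex subgroup of infinite index in $\pi_1(X')$.
\end{proof}

\begin{rem}
The signs $\tau_j$ avoid a homological obstruction. If $\Sigma$ has only one boundary component and $c$ is nontrivial in $H_1(X';\mathbb{Q})$, then the signed degrees of the components of $\partial\Sigma'$ must add up to zero. Using each sign twice ensures the parity condition in Lemma~\ref{lem:neumann}.
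\end{rem}

\section{Obstructions to embeddings}\label{sec:obstruct}

\subsection{Separating points of the boundary}

\begin{lem}\label{lem:separate}
Let $X$ be a surface amalgam, and let $\xi,\eta\in\partial\tX$ be distinct.
\begin{enumerate}
\item If the geodesic from $\xi$ to $\eta$ is not a branch line, then $\xi$ and $\eta$ are separated by a set of two points.
\item If it is a branch line contained in $r$ chambers, then $\xi$ and $\eta$ are separated by a set of $r$ points, and they are joined by $r$ arcs with pairwise disjoint interiors.
\end{enumerate}
\end{lem}

\begin{proof}
View a chamber $Q$ as a convex subset of $\Hyp^2$. Its limit set $\Lambda_Q$ is a Cantor set in the circle $\partial\Hyp^2$. The complementary intervals, which we call \emph{gaps}, correspond to the boundary lines of $Q$ and have pairwise disjoint closures. Call a point of $\Lambda_Q$ \emph{free} if it is not an endpoint of a gap.

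We use the following observation twice. A bi-infinite geodesic $\gamma$ in the interior of $Q$ cuts $Q$ into two parts. Adding to each part everything attached along its boundary lines gives closed convex sets $H$ and $H'$ with $H\cup H'=\tX$ and $H\cap H'=\gamma$. A geodesic ray that starts on $\gamma$ and leaves $\gamma$ never returns to it. Hence the closed sets $\partial H$ and $\partial H'$ satisfy
\begin{equation}\label{eq:halves}
\partial H\cup\partial H'=\partial\tX\qquad\text{and}\qquad\partial H\cap\partial H'=\partial\gamma .
\end{equation}
Here $\partial$ denotes the boundary at infinity.

To prove (1), let $\sigma$ be the geodesic from $\xi$ to $\eta$. It meets the interior of some chamber $Q$. Each end of $\sigma\cap Q$ either tends to a free point, or else lies on or is asymptotic to a boundary line of $Q$. Associate to that end the free point in the first case, and the closure of the corresponding gap in the second case.

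The two resulting subsets of $\partial\Hyp^2$ are disjoint, since otherwise $\sigma\cap Q$ would lie in a boundary line. Neither of the two open arcs between them is a gap. Each of these arcs therefore meets the Cantor set $\Lambda_Q$ in an uncountable set, and so contains a free point. Let $\gamma$ join one free point in each arc. Then $\gamma$ lies in the interior of $Q$ and crosses $\sigma$. By \eqref{eq:halves}, the two endpoints of $\gamma$ separate $\xi$ from $\eta$.

To prove (2), let $\ell$ be the branch line, and let $Q_1,\dots,Q_r$ be the chambers containing it. The half-planes of Construction~\ref{cons:metric} that start from these chambers provide the $r$ arcs.

Choose a free point $p_i\in\Lambda_{Q_i}$ for each $i$. The geodesics from $p_i$ to $\xi$ and to $\eta$ lie in the interior of $Q_i$. Let $A_i$ and $B_i$, respectively, be the halves of $\tX$ that they bound and that do not contain $\ell$. Then $\tX$ is the union of the sets $A_i$, the sets $B_i$, and the $r$ ideal triangles with vertices $\xi,\eta,p_i$. So the closed sets
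\[
A=\bigcup_i\partial A_i\qquad\text{and}\qquad B=\bigcup_i\partial B_i
\]
cover $\partial\tX$. Each $B_j$ lies in the half opposite to $A_i$, and each $A_i$ lies in the half opposite to $B_j$. By \eqref{eq:halves}, we have $\partial A_i\cap\partial B_j\subset\{\xi,p_i\}\cap\{\eta,p_j\}$. Hence $A\cap B=\{p_1,\dots,p_r\}$. Since $\xi\in A$ and $\eta\in B$, this set separates $\xi$ from $\eta$.
\end{proof}

\begin{prop}\label{prop:boundary}
Let $\Gamma'\in\cG$, and let $H$ be a one-ended hyperbolic group whose boundary embeds in $\partial\Gamma'$. Then either $H$ is Fuchsian, or $H\in\cG$ and $\val(H)\le\val(\Gamma')$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:model}, we may regard $\partial H$ as a subspace of $\partial\tX'$, where $X'$ is a surface amalgam with $\val(X')=\val(\Gamma')$. If a set $S\subset\partial\tX'$ separates two points of $\partial H$, then $S\cap\partial H$ separates them in $\partial H$. Assume that $H$ is not Fuchsian.

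Suppose the JSJ tree of $H$ has a rigid vertex. The limit set of its stabilizer is uncountable, and $\tX'$ has only countably many branch lines. So this limit set contains two points that are not joined by a branch line. By Lemma~\ref{lem:separate}(1), they are separated in $\partial H$ by at most two points, contrary to Theorem~\ref{thm:JSJ}(3). Thus $H\in\cG$.

By Lemmas \ref{lem:model} and~\ref{lem:separate}(2) applied to $H$, some two points of $\partial H$ are joined by $\val(H)$ arcs with disjoint interiors. A set that separates these points must meet the interior of every one of the arcs. By Lemma~\ref{lem:separate} applied to $X'$, there is such a set with at most $\val(\Gamma')$ points. Therefore $\val(H)\le\val(\Gamma')$.
\end{proof}

\subsection{Coarse embeddings}

\begin{prop}\label{prop:coarse}
Let $X$ and $X'$ be surface amalgams. Every coarse embedding $f\colon\tX\to\tX'$ is a quasi-isometric embedding.
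\end{prop}

\begin{proof}
Since $\tX$ is a geodesic space, $f$ satisfies an affine upper bound. We prove an affine lower bound. Fix a triangulation of $\Hyp^2$ that is invariant under a cocompact group of isometries. Fix a triangulation of $X'$ in which the branch curves are subcomplexes, and lift it to $\tX'$. The constants $R_1,\dots,R_4$ below depend only on these triangulations and on the functions $\rho_\pm$ for $f$.

Let $x,y\in\tX$, and choose a plane $P\cong\Hyp^2$ containing both points. Restrict $f$ to the vertices of $P$ and extend over the simplices by geodesic coning. This gives a continuous proper map $F\colon P\to\tX'$ within distance $R_1$ of $f|_P$.

Let $K$ be the union of the closed simplices of $\tX'$ that meet $F(P)$. For each vertex $v$ of $K$, choose a point $g(v)\in P$ with $d\bigl(f(g(v)),v\bigr)\le R_2$. Because $f$ is a coarse embedding, adjacent vertices of $K$ are sent a uniformly bounded distance apart. Geodesic coning in $P$ therefore extends $g$ to a continuous map $g\colon K\to P$ such that
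\begin{equation}\label{eq:inverse}
d\bigl(f(g(q)),q\bigr)\le R_3\qquad\text{for all } q\in K.
\end{equation}
It follows from \eqref{eq:inverse} that $g$ is proper and that $g\circ F$ is at bounded distance from the identity of $P$. It also follows that points of $K$ at distance at most one in $\tX'$ have images under $g$ at distance at most $R_4$.

We use locally finite homology with coefficients in $\Z/2\Z$. The map $g\circ F$ is properly homotopic to the identity, so $g_*F_*[P]=[P]$. Since $K$ is $2$--dimensional, the class $F_*[P]$ is a simplicial $2$--cycle $z$, possibly infinite. An edge that does not lie in a branch line belongs to exactly two triangles of $\tX'$. Hence, if $z$ contains one triangle of a chamber, it contains them all. So the support of $z$ is a union of chambers. Its components $Z_i\subset K$ are convex in $\tX'$, and each carries a cycle $z_i$, with $z=\sum_i z_i$.

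For every $p\in P$, the restriction map $H_2^{\mathrm{lf}}(P)\to H_2(P,P\setminus\{p\})\cong\Z/2\Z$ is an isomorphism. Fix one such $p$. Only finitely many of the $Z_i$ meet the compact set $g^{-1}(p)$, and only these contribute to the restriction of $g_*z$. Therefore $g_*z_i=[P]$ for some $i$. For this $i$ we have $g(Z_i)=P$, since the restriction of $g_*z_i$ at a point outside $g(Z_i)$ would be zero.

Choose $q,q'\in Z_i$ with $g(q)=x$ and $g(q')=y$. The geodesic from $q$ to $q'$ lies in $Z_i\subset K$. Dividing it into segments of length at most one and using \eqref{eq:inverse}, we obtain
\[
d(x,y)\le R_4\bigl(d(q,q')+1\bigr)\le R_4\bigl(d(f(x),f(y))+2R_3+1\bigr). \qedhere
\]
\end{proof}

\section{Classification theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
By Lemma~\ref{lem:model}, the groups $\Gamma$ and $\Gamma'$ have finite-index subgroups $\pi_1(X)$ and $\pi_1(X')$, where $X$ and $X'$ are surface amalgams with the corresponding valences. So (1) implies (2) by Proposition~\ref{prop:embed}. Clearly (2) implies (3), and (3) implies (4). Since $\Gamma$ and $\Gamma'$ are quasi-isometric to $\tX$ and $\tX'$, Proposition~\ref{prop:coarse} shows that (4) implies (5). A quasi-isometric embedding induces an embedding of boundaries, so (5) implies (6). Finally, (6) implies (1) by Proposition~\ref{prop:boundary}.
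\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohopf}]
Take $\Gamma'=\Gamma$ in Theorem~\ref{thm:classification}. Condition (1) holds, and hence so does (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Quasiconvex subgroups are undistorted, so (1) implies (2). That (2) implies (3) was recalled in Section~\ref{sec:prelim}. Assume (3), and let $k=\val(\Gamma')\ge3$. We first show that $G$ is virtually a free product, and we then place that free product inside a surface amalgam of valence at most $k$.

By Dunwoody's accessibility theorem \cite{Dun85}, the group $G$ splits as a finite graph of groups with finite edge groups and with vertex groups that are finite or one-ended. The one-ended vertex groups are quasiconvex, so their boundaries embed in $\partial\Gamma'$. By Proposition~\ref{prop:boundary}, each is Fuchsian or lies in $\cG$, and hence is virtually compact special. By Theorem~\ref{thm:special}, the group $G$ has a torsion-free subgroup $G_0$ of finite index.

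By the theorems of Grushko and Stallings, $G_0$ is a free product of a finitely generated free group and finitely many one-ended groups $H_i$. Each $H_i$ is quasiconvex, so Proposition~\ref{prop:boundary} applies to it. Together with Lemma~\ref{lem:model}, this shows that $H_i$ has a finite-index subgroup $N_i$ that is the fundamental group of either a closed orientable hyperbolic surface or a surface amalgam of valence at most $k$.

In the second case, we may assume that all pieces have genus at least two. Indeed, by Lemma~\ref{lem:neumann}, a piece of genus $g\ge1$ with $b\ge1$ boundary components has a degree--$3$ cover with $b$ boundary components. That cover has genus $3g-2+b\ge2$, and these covers fit together into a cover of the amalgam. Passing to a further finite cover, we may also assume that $N_i$ is normal in $H_i$.

Let $G_1$ be the kernel of the map $G_0\to\prod_iH_i/N_i$ that kills the free factor. By the Kurosh subgroup theorem,
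\[
G_1\cong\pi_1(X_1)*\dots*\pi_1(X_p)*F_m ,
\]
where $F_m$ is free of rank $m$. Each $X_i$ is either a closed orientable surface of genus at least two, or a surface amalgam of valence at most $k$ whose pieces have genus at least two. Free factors are quasiconvex, so it is harmless to enlarge this free product. We may therefore assume $p\ge1$.

In each $X_i$, choose a simple closed curve $c_i$ that lies in the interior of a piece and does not separate that piece. If $X_i$ is a closed surface, choose any nonseparating simple closed curve. Let $\Sigma$ be an orientable surface of genus $m+1$ with $p+1$ boundary components. Attach the first $p$ boundary components to $c_1,\dots,c_p$, and call the resulting space $W$. The first $p$ boundary components of $\Sigma$ represent part of a free basis of $\pi_1(\Sigma)$, so
\[
\pi_1(W)\cong\pi_1(X_1)*\dots*\pi_1(X_p)*F_{2m+2}.
\]
Thus $G_1$ is a free factor of $\pi_1(W)$.

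Let $Z$ be obtained from $W$ by capping the last boundary component of $\Sigma$ with a one-holed torus. Then $Z$ is a surface amalgam. Its branch curves are those of the $X_i$ together with the curves $c_i$, each of which has three sides. Hence $\val(Z)\le k$. The group $\pi_1(W)$ is a vertex group of a cyclic splitting of $\pi_1(Z)$, so $G_1$ is isomorphic to a quasiconvex subgroup of $\pi_1(Z)$.

By Lemma~\ref{lem:model} and Proposition~\ref{prop:embed}, a finite-index subgroup of $\pi_1(Z)$ is isomorphic to a quasiconvex subgroup of $\Gamma'$. Its intersection with $G_1$ gives (1).
\end{proof}

\end{document}
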